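\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DDa}{\mathfrak{D}_{2\,1,\alpha}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\tr}{\operatorname{tr}'}
\newcommand{\ov}{\overline}

\title{Integrality of the link invariant from the Lie superalgebra $\DDa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the link invariant obtained by Patureau-Mirand from the adjoint
representation of $\DDa$ is a polynomial in two variables with integer
coefficients, as he conjectured. We determine exactly the additive group
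generated by its values, both for links and for knotted trivalent graphs. We
also prove his conjectural formula for the corresponding part of the
Kontsevich integral of the unknot.
\end{abstract}

\maketitle

\section*{Introduction}

The simple Lie superalgebras $\DDa$ of Kac \cite{Kac} depend on a continuous
parameter. Vogel \cite{Vo} used them to show that some Vassiliev invariants
are invisible to all semisimple Lie algebras. Their adjoint
Reshetikhin--Turaev invariant equals $1$ on every link. Patureau-Mirand
\cite{PM} nevertheless extracted from the same $R$--matrix a nontrivial
invariant $\wQ$ of framed links and knotted trivalent graphs, with values in
$$\ZZ\big[\tfrac12,\ q_i,\ (q_i^4-q_i^{-4})^{-1};\ i=1,2,3\big]/(q_1q_2q_3=1).$$
He also defined a power series $\wZ$ by means of the Kontsevich integral.

Three conjectures of \cite{PM} concern these invariants. The first says that
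$\wQ$ and $\wZ$ agree on graphs. It was proved by Geer \cite{Geer1}, who
deduced that $\wQ$ is symmetric in the $q_i$. The second says that $\wQ$ of a
link is an integer polynomial in $\sigma_\pm=\sum_iq_i^{\pm2}$. The third
gives $\wZ$ of the unknot. To our knowledge the last two have remained open.
We prove both, and we find the smallest additive groups containing the values
of $\wQ$ on links and on graphs.

Integrality of quantum link invariants is due to Le \cite{Le} for simple Lie
algebras; see \cite{GL} for superalgebras of type I. These results do not
cover $\wQ$, which is a ratio of tensors with trivalent vertices, extended to
links by a formula containing $\frac12$. We avoid any integral form of the
vertex and study only the eigenvalues of tangles with four ends. They are
integral because the braiding preserves the lattice generated by a highest
weight vector. This is a standard idea for Yetter--Drinfel'd modules (compare
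\cite{GK}), and we combine it with a Reshetikhin twist \cite{Re} to obtain
even powers of the $q_i$. Geer's symmetry then removes the denominators
$q_i^2-q_j^2$, and a rotation of the tangle removes the others. We use as
input the relations between tangles with four ends that were found by computer
in \cite{PM}. All further calculations can be checked by hand.

\section{Statement of the results}

Tangles and graphs are framed and unoriented, and may have closed components.
A \emph{tangle} has no vertex unless it is called trivalent. A knotted
trivalent graph is \emph{proper} if it has a vertex. Let $V$ be the
$17$--dimensional adjoint module of the quantum group of $\DDa$, and let $Q$ be
the associated functor on trivalent tangles. Put
$$\R=\ZZ[\sigma_+,\sigma_-],\qquad\delta=\sigma_+-\sigma_-,\qquad
\rho=2+\sigma_++\sigma_-.$$

A tangle with four ends has two ends at the bottom and two at the top. We
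write $1$ for the identity, $T$ for the positive half twist, and $U$ for a cap
followed by a cup. In the trivalent tangle $I$, the two strands merge into one
edge, which then splits again. The rotation by a quarter turn is denoted by
$r$, and the braid-like closure of $S$ by $\ov S$.

\begin{theo}\label{tangles}
For every tangle $S$ with four ends, $Q(S)$ is a linear combination of the
images of $U,T^{-2},T^{-1},1,T,T^2$ with coefficients in $\R$.
\end{theo}

Let $w(L)$ be the sum of the framings of the components of a link $L$. Let
$D_{m,n}$ be the double twist link $\ov{T^{-m}\,r(T^n)}$.

\begin{theo}\label{links}
For every framed link $L$,
$$\wQ(L)=w(L)-\delta\,P(L)\quad\text{with}\quad P(L)\in\ZZ[\sigma_+,\sigma_-].$$
The polynomials $P(D_{m,n})$, $m,n\ge1$, form a $\ZZ$--basis of
$\ZZ[\sigma_+,\sigma_-]$. Hence the values of $\wQ$ on links generate exactly
the additive group $\ZZ+\delta\R$.
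\end{theo}

This contains Conjecture 1.6 of \cite{PM}. On a graph with $2n$ vertices,
$\wQ$ is multiplied by $c^{2n-2}$ when the vertex is multiplied by $c$, and
\cite{PM} leaves this scalar free. We fix it in Section \ref{four}. The planar
theta graph then has value $1$ and the planar tetrahedron has value $\delta$.

\begin{theo}\label{graphs}
For every knotted trivalent graph $\Gamma$ with $2n\ge2$ vertices,
$$\wQ(\Gamma)\in\ZZ\,\delta^{n-1}+2\delta\R.$$
The values of $\wQ$ on proper graphs generate exactly the additive group
$\ZZ[\delta]+2\delta\R$.
\end{theo}

The last result is Conjecture 3.9 of \cite{PM}.

\begin{theo}\label{unknot}
Let $q_i=e^{a_i/2}$ with $a_1+a_2+a_3=0$. On the zero framed unknot $O$,
$$\wZ(O)=\frac{\sigma_++\sigma_--6}{4(\sigma_+-\sigma_-)}
+\frac12\sum_{i=1}^3\frac1{a_i}
=\sum_{i=1}^3\Big(\frac1{2a_i}-\frac14\coth\frac{a_i}2\Big).$$
\end{theo}

\section{The two invariants}

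We take $\alpha$ irrational, which suffices for all the identities below. We
work over $\kk=\CC((h))$, with $q_i=e^{a_i/2}$, $a_i\in\CC h$,
$a_1+a_2+a_3=0$ and $a_3=\alpha a_2\ne0$. Then $q_2$ and $q_3$ are
algebraically independent, and $\mathfrak S_3$ acts on the subfield
$\QQ(q_1,q_2,q_3)$. Put
$$z_i=q_i^{-2},\qquad A=\ZZ[z_1,z_2,z_3],\qquad
p(x)=\prod_i(x-z_i)=x^3-\sigma_-x^2+\sigma_+x-1.$$
The ring $A$ is a Laurent polynomial ring in two variables, and $\R$ is its
subring of symmetric elements. We have $p(1)=\delta$ and $p(-1)=-\rho$. The
elements $2,\delta,\rho$ are pairwise coprime in $\R$.

\subsection{The quantum group}\label{qg}

We use the distinguished simple roots $\alpha_1$ (odd), $\alpha_2,\alpha_3$;
see \cite{Ya,Geer2} for the definitions. Let $\bq$ be the symmetric
bicharacter of the root lattice given by
$$\bq(\alpha_1,\alpha_1)=\bq(\alpha_2,\alpha_3)=1,\qquad
\bq(\alpha_1,\alpha_j)=q_j,\qquad\bq(\alpha_j,\alpha_j)=q_j^{-2}\quad(j=2,3).$$
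(The opposite convention inverts the $q_i$ and changes nothing in what
follows.) The module $V$ is simple, its weights lie in the root lattice, and it
has a highest weight vector $v$ of weight $\theta$. The element $K_i$ acts on
$V_\lambda$ by $\bq(\alpha_i,\lambda)$. After rescaling the generators $E_i$,
$$E_iF_j\mp F_jE_i=\delta_{ij}(K_i-K_i^{-1}),\qquad
\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i.$$
The braiding sends $v\otimes n$ to $\pm\bq(\theta,\mu)\,n\otimes v$ for
$n\in V_\mu$. The pivotal element acts on each $V_\lambda$ by a product of
powers of the $\bq(\alpha_i,\alpha_i)$, up to sign.

\subsection{Tangles with four ends}\label{four}

Let $\E$ be the algebra of module endomorphisms of $V\otimes V$. We keep the
letters $T,U,r$ for their images under $Q$. Put
\begin{multline*}
g(x)=x^{-2}(x+1)^2p(x)=x^3+(2-\sigma_-)x^2+(1-2\sigma_-+\sigma_+)x\\
+(2\sigma_+-\sigma_--1)+(\sigma_+-2)x^{-1}-x^{-2}.
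\end{multline*}
We recall the following from \cite[Proposition 1.3, Theorem 4.1 and Section
5.3]{PM}. The functor $Q$ is independent of the framing and equals $1$ on
links. A half twist at a vertex multiplies it by $-1$. The algebra $\E$ has the
basis $U,T^{-2},T^{-1},1,T,T^2$, and
\begin{gather}
UT=TU=U^2=U,\qquad g(T)=4\delta U,\label{eq:min}\\
r(T^2)=T^2+(2-\sigma_-)(T-T^{-1})-(1-2\delta)(1-U).\label{eq:r2}
\end{gather}
Clearly $r$ exchanges $1$ with $U$ and $T$ with $T^{-1}$. The isotopy
$r(T^{-2})=T\,r(T^2)$ and \eqref{eq:min} give
\begin{equation}\label{eq:r-2}
r(T^{-2})=T^{-2}+(\sigma_+-2)(T-T^{-1})-(1+2\delta)(1-U).
\end{equation}
So $r^2=1$ on $\E$. Moreover the $\R$--span $\E_\R$ of the basis is a ring
stable under $r$.

We have $\E=\kk U\times J$, where $J=(1-U)\E\cong\kk[T]/((T+1)^2p(T))$. For a
Laurent polynomial $f$ we write $\langle f\rangle=f(T)-f(1)U\in J$. For a
tangle $S$ we have $UQ(S)U=U$, because $Q$ is $1$ on links, and therefore
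$Q(S)-U\in J$. Let $s,s_1,s_2,s_3$ be the characters of $\E$ which kill $U$ and
send $T$ to $-1,z_1,z_2,z_3$. Define
\begin{align}
B&=\langle x^{-1}p\rangle=T^2-\sigma_-T+\sigma_+-T^{-1}-\delta U,\notag\\
N&=\langle x^{-2}(x+1)p\rangle
=T^2-T^{-2}+(1-\sigma_-)T+(\sigma_+-1)T^{-1}+\delta-2\delta U.\label{eq:N}
\end{align}
Substitution in \eqref{eq:min}--\eqref{eq:r-2} gives
\begin{gather}
T^{\pm1}N=-N,\qquad T^{\pm1}B=-B\mp N,\label{eq:TN}\\
r(N)=N+2(T-T^{-1})+\delta(1-U),\label{eq:rN}\\
r(B)=B+(T-T^{-1})-(1+\sigma_-)(1-U).\label{eq:rB}
\end{gather}

The solutions of $TX=-X$ in $\E$ are the multiples of $N$, and $Q(I)$ is a
nonzero solution. \emph{We normalize the vertex by $Q(I)=N$.} (This may
require a square root, but only its square ever occurs.) Consider the
combination of trivalent tangles
$$W=I-r(I)-\tfrac12(T+T^{-1})\,r(I).$$
Equations \eqref{eq:N}--\eqref{eq:rN} give the quantum Jacobi relation of
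\cite{PM} in the form
\begin{equation}\label{eq:Jac}
\rho\,(T-T^{-1})=-2\,Q(W).
\end{equation}

\subsection{The invariant $\wQ$}\label{defQ}

Remove a vertex from a proper graph $\Gamma$. The image under $Q$ of the
remaining trivalent tangle is a multiple of the image of a single vertex. The
ratio does not depend on the vertex removed \cite[Theorem 1.4]{PM}, and it is
by definition $\wQ(\Gamma)$. This gives the following rule.
\begin{itemize}
\item[(L)] If a graph has a vertex outside a ball, then its invariant $\wQ$ is
a linear function of the image under $Q$ of the part inside the ball.
\end{itemize}
The vertex $Y\colon V\otimes V\to V$ satisfies $YT=-Y$, hence $YU=0$ and
$YX=s(X)Y$ for $X\in\E$. With $\epsilon=s\circ r$ we get
$$\wQ(\ov{SI})=s(Q(S)),\qquad\wQ(\ov{S\,r(I)})=\epsilon(Q(S)).$$

On links, $\wQ-w$ is independent of the framing and vanishes on unlinks. It is
determined by the crossing change formula \cite[Theorems 1.5 and 4.8]{PM},
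which reads
\begin{equation}\label{eq:cross}
\wQ(\ov{ST})-\wQ(\ov{ST^{-1}})=\wQ(\ov{SW})=\tau(Q(S)),
\end{equation}
where $\tau(X)=s(X)-\epsilon(X)-\frac12\epsilon\big((T+T^{-1})X\big)$. By
\eqref{eq:min}--\eqref{eq:r-2} we have $\epsilon(T^3)=2\delta\sigma_--1$,
$\epsilon(T^{-3})=-2\delta\sigma_+-1$, and
\begin{equation}\label{table}
\begin{array}{c|cccccc}
 &U&T^{-2}&T^{-1}&1&T&T^2\\\hline
s&0&1&-1&1&-1&1\\
\epsilon&1&-2\delta&-1&0&-1&2\delta\\
\tau&-2&2+\delta(2+\sigma_+)&\delta&2&-\delta&2-\delta(2+\sigma_-)
\end{array}
\end{equation}
In particular, these three linear forms map $\E_\R$ into $\R$.

\subsection{The Kontsevich--Drinfel'd invariant}\label{defZ}

Let $Z$ be the adjoint Kontsevich integral of \cite[Section 3]{PM}, and let
$\Phi$ be the weight system of $\DDa$. A connected closed Jacobi diagram with
$2j+2$ vertices equals $\lambda\Theta$, where $\lambda$ has degree $j$ in
Vogel's algebra $\Lambda$. Let $\chi$ be the graded character of $\Lambda$
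given by $\DDa$. Its values are symmetric polynomials in the $a_i$. The map
$\Phi'$ ignores circles, sends $\lambda\Theta$ to $\chi(\lambda)$, and kills
diagrams in which the number of components with vertices is not one. By
definition $\wZ=\Phi'\circ Z$. As in \cite[Section 5.2]{PM}, a positive curl
adds $\frac12$ to $\wZ$ of a link. We use three known facts.
\begin{itemize}
\item[(Z1)] The character $\chi$ vanishes on the generator $t$ of degree one,
and $\Phi$ vanishes on a bubble \cite{Vo}. If $\lambda$ has positive degree,
then $a_1a_2a_3$ divides $\chi(\lambda)$ (see \cite{PM1} and \cite[Section
5.2]{PM}).
\item[(Z2)] If every diagram of $K'$ has a trivalent vertex, then $\Phi'$ of
the closed diagram obtained by gluing $K$ to $K'$ is a linear function of
$\Phi(K)$ \cite[Lemma 3.7]{PM}.
\item[(Z3)] (Geer \cite{Geer1,Geer2}.) The quantum group and Drinfel'd's
quasi-Hopf algebra have equivalent ribbon categories of modules. The
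equivalence identifies $Q$ with $\Phi\circ Z$, up to the normalization of the
vertex, and $\wQ=\wZ$ on graphs with two vertices. The invariant form is scaled
so that this holds with $q_i=e^{a_i/2}$.
\end{itemize}

\section{The integral skein relation}

Each tangle with four ends joins its ends in the same way as one of $1$, $T$,
$U$, which we call its \emph{type}. We say that it is \emph{vertical} if its
type is $1$ or $T$.

\subsection{A lattice in the adjoint module}

\begin{prop}\label{eigen}
If $S$ is vertical, then $s_i(Q(S))\in A$ for $i=1,2,3$.
\end{prop}

\begin{proof}
The ring $A$ is the intersection of its localizations at primes of height one.
Let $\OO$ be one of these discrete valuation rings. We show that
$s_i(Q(S))\in\OO$.

\emph{The twist.} Define a bicharacter $\omega$ of the root lattice by
$\omega(\alpha_i,\alpha_j)=\bq(\alpha_i,\alpha_j)$ for $i<j$ and
$\omega(\alpha_i,\alpha_j)=1$ for $i\ge j$. The values of $\bq$ and $\omega$
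are monomials in the $q_i$, and each $\bq(\alpha_i,\alpha_i)$ is a monomial in
the $z_i$. Therefore
\begin{equation}\label{eq:units}
\omega(\lambda,\mu)^2\quad\text{and}\quad
\omega(\lambda,\mu)\,\omega(\mu,\lambda)\,\bq(\lambda,\mu)^{\pm1}
\quad\text{are units of }A.
\end{equation}
On a vector of weight $\lambda$ in any module, put
$f_i=\omega(\alpha_i,\lambda)F_i$ and $e_i=\omega(\lambda,\alpha_i)E_i$. On
$V_\lambda$ we have
$$e_if_j=\pm\omega(\alpha_j,\alpha_i)^{-2}f_je_i+\delta_{ij}\,
\omega(\lambda,\alpha_i)\omega(\alpha_i,\lambda)
\big(\bq(\alpha_i,\lambda)-\bq(\alpha_i,\lambda)^{-1}\big),$$
and the coefficients lie in $A$ by \eqref{eq:units}.

\emph{The lattice.} Let $M$ be the $\OO$--span of the vectors
$f_{i_1}\cdots f_{i_k}v$. It is graded, finitely generated and torsion free,
hence free. It spans $V$ over $\kk$, and it is stable under the $e_i$ by the
last formula. Apply to $V_\lambda$ all the words in the $e_i$ of weight
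$\theta-\lambda$. This defines a map $V_\lambda\to\kk^d$, which is injective
because $V$ is simple, and which sends $M_\lambda$ into $\OO^d$. Vectors of
$\OO^d$ that are independent over $\OO$ stay independent over $\kk$. So an
$\OO$--basis of $M$ is a $\kk$--basis of $V$.

\emph{The braiding.} For weight vectors put
$$m_1\boxtimes\cdots\boxtimes m_k=\prod_{i<j}\omega(\lambda_i,\lambda_j)\,
m_1\otimes\cdots\otimes m_k,$$
where $\lambda_i$ is the weight of $m_i$. For $m\in M_\lambda$ and
$n\in M_\mu$ we compute
\begin{align*}
f_i(m\boxtimes n)&=\omega(\alpha_i,\mu)^2\,f_im\boxtimes n\pm
\omega(\alpha_i,\lambda)\omega(\lambda,\alpha_i)\bq(\alpha_i,\lambda)^{-1}\,
m\boxtimes f_in,\\
T(v\boxtimes n)&=\pm\bq(\theta,\mu)\omega(\theta,\mu)\omega(\mu,\theta)^{-1}\,
n\boxtimes v.
\end{align*}
All three coefficients are units by \eqref{eq:units}. The first line shows, by
induction on the length of words, that $M\boxtimes M$ is generated under the
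$f_i$ by $v\boxtimes M$, and also by $M\boxtimes v$. The map $T$ commutes with
the $f_i$ and sends $v\boxtimes M$ onto $M\boxtimes v$. Thus
$T(M\boxtimes M)=M\boxtimes M$.

\emph{The dualities.} Choose a basis of $M$ made of weight vectors $m$, with
dual basis $m^*$. Let $M^*\subset V^*$ be spanned by the vectors
$\omega(\lambda,\lambda)m^*$, where $\lambda$ is the weight of $m$. Since
$\omega(\lambda,\lambda)\omega(-\lambda,\lambda)=1$, the usual evaluation and
coevaluation respect the lattices $M^*\boxtimes M$ and $M\boxtimes M^*$. So do
the two other duality maps, because the pivotal element acts on weight spaces
by units of $A$. As $\omega$ is a bicharacter, all these statements remain
true when the maps act on adjacent factors of a longer $\boxtimes$--product.

Now orient the two arcs of $S$ upwards and its closed components arbitrarily.
After an isotopy, $S$ is composed of upward crossings, cups and caps. Hence
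$Q(S)$ preserves $M\boxtimes M$. The number $z_i\in\OO$ is an eigenvalue of
$T$, so $T$ has a corresponding eigenvector which is primitive in
$M\boxtimes M$. The map $Q(S)$ multiplies this vector by $s_i(Q(S))$, which
therefore lies in $\OO$.
\end{proof}

\subsection{Symmetry}

\begin{lem}\label{sym}
For every tangle $S$ with four ends, the coordinates of $Q(S)$ are symmetric
elements of $\QQ(q_1,q_2,q_3)$.
\end{lem}

\begin{proof}
The number $\epsilon(T^mQ(S))$ is the value of $\wQ$ on a graph with two
vertices. It is a rational function of the $q_i$, symmetric by (Z3). Since
$Q(S)-U\in J$, it suffices to show that the forms $X\mapsto\epsilon(T^mX)$,
$m\in\ZZ$, have no common kernel on $J$: their coefficients lie in $\R$, so
they then determine the coordinates by a linear system with symmetric data.

The common kernel is an ideal of $J$ defined over the fraction field of $\R$.
Over this field $p$ is irreducible, so a nonzero ideal contains $N$ or
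$\langle(x+1)^2\rangle$. But $\epsilon(N)=\delta$ and
$\epsilon(\langle(x+1)^2\rangle)=2\delta-6$ are both nonzero.
\end{proof}

The ideal of $\E$ generated by $p(T)$ contains $U$, $B$ and $N$. The quotient
is $\kk[T]/(p)$, and we call $X\in\E$ \emph{integral modulo $p$} if its class
has coordinates in $\R$ in the basis $T^{-1},1,T$. Every element of $\E_\R$ is
integral modulo $p$.

\begin{lem}\label{modp}
If $S$ is vertical, then $Q(S)$ is integral modulo $p$.
\end{lem}

\begin{proof}
Let $x_{-1},x_0,x_1$ be the coordinates. They are symmetric by Lemma
\ref{sym}, and $x_{-1}z_i^{-1}+x_0+x_1z_i\in A$ by Proposition \ref{eigen}. Put
$\Delta=\prod_{i<j}(z_i-z_j)$. By Cramer's rule $\Delta x_k\in A$. This element
is antisymmetric, so it is divisible by each of the three distinct primes
$z_i-z_j$ of $A$. Hence $x_k\in A$, and $x_k\in\R$ by symmetry.
\end{proof}

\subsection{Rotation}

\begin{proof}[Proof of Theorem \ref{tangles}]
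The module $\E_\R$ is stable under $r$ and $T^{\pm1}$, so we may assume that
$S$ has type $1$. Then $S$, $r(TS)$ and $r(T^{-1}S)$ are vertical. By Lemmas
\ref{sym} and \ref{modp},
$$Q(S)=U+\langle x_{-1}x^{-1}+x_0+x_1x\rangle+X,\qquad X=\beta B+\beta'N,$$
where $x_k\in\R$ and $\beta,\beta'\in\QQ(q_1,q_2,q_3)$. We must prove that
$\beta,\beta'\in\R$.

Since $Q(S)-X\in\E_\R$, Lemma \ref{modp} shows that $r(T^{\pm1}X)$ is integral
modulo $p$. Put $\gamma_\pm=\beta'\pm\beta$. By \eqref{eq:TN},
$T^{\pm1}X=-\beta B-\gamma_\pm N$. By \eqref{eq:rN} and \eqref{eq:rB},
$$-r(T^{\pm1}X)\equiv(\beta+2\gamma_\pm)(T-T^{-1})
+\delta\gamma_\pm-(1+\sigma_-)\beta\pmod{p(T)}.$$
So $\beta+2\gamma_\pm$ and $\delta\gamma_\pm-(1+\sigma_-)\beta$ lie in $\R$.
Since $\delta+2(1+\sigma_-)=\rho$, it follows that $\rho\gamma_\pm\in\R$. Also
$4\beta=(\beta+2\gamma_+)-(\beta+2\gamma_-)\in\R$, and hence
$8\gamma_\pm\in\R$. The elements $8$ and $\rho$ are coprime in the factorial
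ring $\R$, so $\gamma_\pm\in\R$. Then $\beta\in\R$, and finally $\beta'\in\R$.
\end{proof}

\section{The values of the invariant}

By Theorem \ref{tangles} and \eqref{table}, the numbers $s(Q(S))$ and
$\tau(Q(S))$ lie in $\R$ for every tangle $S$ with four ends.

\subsection{Graphs with two vertices}

Every proper graph has an edge joining two distinct vertices. So every graph
with two vertices is of the form $\ov{SI}$ for a tangle $S$.

\begin{prop}\label{two}
Modulo $2\delta\R$, the value $\wQ(\ov{SI})$ is $1$, $-1$ or $0$ according as
$S$ has type $1$, $T$ or $U$.
\end{prop}

\begin{proof}
These are the values for $S=1,T,U$, also in the presence of split unknots. So
it suffices to show that a crossing change in $S$ alters $\wQ$ by an element
$d\in\R$ divisible by $\delta$ and by $2$.

The lowest term of the Kontsevich integral of a graph is the underlying Jacobi
diagram, which a crossing change does not affect. All other terms have at least
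four vertices. By (Z1) and (Z3), $d$ vanishes when $a_i=0$. So $d$ is divisible
in $A$ by each $1-z_i$, hence by their product $\delta$.

Next, write the two graphs as $G(I,T)$ and $G(I,T^{-1})$, where $G(X,Y)$ has
$X$ and $Y$ in two disjoint balls. Using (L) first with \eqref{eq:Jac} and then
with $Q(I)=N$, we obtain
$$\rho\,d=-2\,\wQ(G(I,W))=-2\,\wQ(G(N,W)).$$
Here $N$ stands for the combination of tangles \eqref{eq:N}. Thus
$\wQ(G(N,W))$ is an $\R$--linear combination of numbers
$\wQ(\ov{S'W})=\tau(Q(S'))$, with tangles $S'$, and it lies in $\R$. Since
$\rho$ is prime to $2$, we get $d\in2\R$.
\end{proof}

\subsection{Links and graphs}

\begin{proof}[Proof of the first assertion of Theorem \ref{links}]
The number $\tau(Q(S))$ is a combination of four values of $\wQ$ on graphs with
two vertices, with coefficients $\pm1$ and $-\frac12$. By Proposition
\ref{two}, its class modulo $\delta\R$ depends only on the type of $S$. By
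\eqref{table} this class is $2$, $0$ or $-2$ for the types $1$, $T$ or $U$.

These are also the values of $w(\ov{ST})-w(\ov{ST^{-1}})$. Indeed, in the three
cases the crossing $T$ is respectively a positive self-crossing, a crossing
between two components, and a negative self-crossing. By \eqref{eq:cross}, a
crossing change therefore alters $\wQ-w$ by an element of $\delta\R$. Finally
$\wQ-w$ vanishes on unlinks with any framing.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{graphs}]
We show by induction on $n$ that $\wQ(\Gamma)\in\ZZ\delta^{n-1}+2\delta\R$, and
that its class modulo $2\delta\R$ depends only on the abstract graph with its
cyclic orders. The case $n=1$ is Proposition \ref{two}.

For $n\ge2$, choose an edge with distinct ends. A neighborhood of it is a copy
of $I$. Let $\Gamma_S$ be obtained by replacing this copy with $S$. By (L),
$\wQ(\Gamma)$ is the combination of the $\wQ(\Gamma_S)$ prescribed by
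\eqref{eq:N}. The graphs $\Gamma_{T^2}$ and $\Gamma_{T^{-2}}$ are abstractly the
same, and so are $\Gamma_T$ and $\Gamma_{T^{-1}}$. The induction hypothesis
gives
$$\wQ(\Gamma)\equiv\delta\,\big(\wQ(\Gamma_1)+\wQ(\Gamma_T)\big)
\pmod{2\delta\R},$$
and both claims follow.
\end{proof}

\subsection{Double twist links}

We now show that the two groups cannot be made smaller. The calculation is
similar in kind to the evaluation of arborescent knots by $6\times6$ matrices
in \cite{MM}.

Filter $\E_\R$ by giving degree $1$ to $\sigma_\pm$, degree $1$ to the basis
elements $U,T^{-1},1,T$, and degree $2$ to $T^{\pm2}$. By \eqref{eq:min},
$$T^{\pm3}=\sigma_\mp T^{\pm2}+(\text{degree}\le2).$$
So multiplication by $T^{\pm1}$ raises the degree by at most one. On leading
terms, multiplication by $T^{-1}$ sends $T^{-1}$ to $T^{-2}$, sends $T^{-2}$ to
$\sigma_+T^{-2}$, and kills the other four basis elements. The maps $r$ and
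$\tau$ do not raise the degree, and $\epsilon$ lowers it by at least one.

For $n\ge2$ the leading term of $T^n$ is $\sigma_-^{n-2}T^2$. By
\eqref{eq:r2}, the element $r(T^n)$ has degree $n$, and in its leading term the
coefficients of $T^{-1}$ and $T^{-2}$ are $\sigma_-^{n-1}$ and $0$. This also
holds for $n=1$. Hence, for $m,n\ge1$,
\begin{equation}\label{eq:lead}
T^{-m}\,r(T^n)=\sigma_+^{m-1}\sigma_-^{n-1}\,T^{-2}+(\text{degree}<m+n).
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{links}]
We claim that, for $m,n\ge1$,
\begin{equation}\label{eq:PD}
P(D_{m,n})=\sigma_+^{m-1}\sigma_-^{n-1}+(\text{degree}<m+n-2).
\end{equation}
Let $K_k=\ov{T^k}$, so that $P(K_0)=P(K_1)=0$. By \eqref{table}, the leading
term of $\tau(T^n)$ is $-\delta\sigma_-^{n-1}$ for $n\ge1$. So \eqref{eq:cross}
shows that $P(K_{n+1})-P(K_{n-1})$ has leading term $\sigma_-^{n-1}$. Since
$D_{1,n}=\ov{r(T)\,r(T^n)}=K_{n+1}$, this proves \eqref{eq:PD} for $m=1$.

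The link $D_{0,n}$ is an unknot. For $m\ge1$, \eqref{eq:cross} shows that
$\delta\big(P(D_{m+1,n})-P(D_{m-1,n})\big)$ differs from
$\tau(T^{-m}r(T^n))$ by an integer. By \eqref{eq:lead} and \eqref{table}, its
leading term is $\delta\sigma_+^m\sigma_-^{n-1}$. Now \eqref{eq:PD} follows by
induction on $m$.

By triangularity the $P(D_{m,n})$ form a $\ZZ$--basis of $\R$. Together with
$\wQ(K_1)=1$, the values $\wQ(D_{m,n})$ thus generate $\ZZ+\delta\R$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{graphs}]
By \eqref{eq:rN}, the closure of $r(I)^kI$ has value $s(r(N))^k=\delta^k$ for
$k\ge0$. For $m,n\ge1$, the closure of $T^{-m}r(T^n)\,r(I)$ has value
$\epsilon(T^{-m}r(T^n))$. This number lies in $\ZZ+2\delta\R$, and its leading
term is $-2\delta\sigma_+^{m-1}\sigma_-^{n-1}$ by \eqref{eq:lead}. These values
together generate $\ZZ[\delta]+2\delta\R$.
\end{proof}

\section{Properties of the invariants}

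\subsection{The Kontsevich integral of the unknot}

Let $\A^+$ be the completed span of the Jacobi diagrams with four ends and at
least one trivalent vertex. Write $\tr(K)$ for $\Phi'$ of the closure of $K$.
Then
$$\wZ(\ov S)=\tr(Z(S)\,C),$$
where $C\in1+\A^+$ is the integral of the closing arcs. Let $T_0$ and $U_0$ be
the diagrams underlying $T$ and $U$. We have $Z(T)=T_0e^{\Psi/2}$, where $\Psi$
is the chord with the appropriate sign. By (Z3) we regard $\Phi$ as a map onto
$\E$. By (Z1), $\Phi(U_0)=U$ and $\Phi(U_0\Psi)=0$.

The next lemma is indicated in \cite{PM} after Conjecture 4.9. We include a
proof in order to fix the signs.

\begin{lem}\label{QZ}
For a link $L$ with $\ell$ components, $\wQ(L)=2\wZ(L)-2\ell\,\wZ(O)$.
\end{lem}

\begin{proof}
Both $Z(T)-Z(T^{-1})$ and $Z(W)$ lie in $\A^+$. By (Z2) there is a linear form
$\tau_Z$ on $\E$ such that
$$\tau_Z(\Phi K)=\tr\big(K\,(Z(T)-Z(T^{-1}))\,C\big).$$
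By (Z2) and (Z3) we also have $\tau(\Phi K)=\tr(K\,Z(W)\,C)$. By
\eqref{eq:Jac}, $\Phi(Z(T)-Z(T^{-1}))=c\,\Phi Z(W)$ for a scalar $c$. Applying
(Z2) with the roles exchanged, we get $\tau_Z=c\tau$ on $\Phi(\A^+)$.

This ideal contains $T-T^{-1}$, $N$ and $r(N)$. By \eqref{eq:rN} it contains
$1-U$, hence $J$. The effect of a curl gives $\tau_Z(1)=1$ and $\tau_Z(U)=-1$.
Comparing with \eqref{table}, we find $c=\frac12$ and $\tau_Z=\frac12\tau$ on
all of $\E$. So $2\wZ-\wQ$ is unaffected by crossing changes and by curls. On
the unlink it equals $2\ell\,\wZ(O)$.
\end{proof}

Since $\Phi(U_0\Psi)=0$, (Z2) gives $\tr(U_0\Psi^k)=0$ for $k\ge2$. In the same
way, $\tau_Z(U)=-1$ gives $\tr(U_0\Psi)=-1$.

\begin{proof}[Proof of Theorem \ref{unknot}]
Put $\nu=\wZ(O)$ and $g(x)=\sum g_kx^k$. By \eqref{eq:min}, $\Phi$ kills the
element $K=g(Z(T))-4\delta Z(U)$. Hence $\tr(KC)=\tr(K)$ by (Z2). Both
$\tr(Z(U)C)$ and $\tr(Z(U))$ equal $\nu$. Therefore
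\begin{equation}\label{eq:two}
\sum_kg_k\,\wZ(K_k)=\tr g(Z(T)).
\end{equation}

\emph{The left side.} By \eqref{table} we have $\wQ(K_0)=0$,
$\wQ(K_{\pm1})=\pm1$, $\wQ(K_{\pm2})=-\delta$ and
$\wQ(K_3)=3-\delta(2+\sigma_-)$. So
$\sum g_k\wQ(K_k)=6-2\sigma_--3\delta$. The link $K_k$ has $(3+(-1)^k)/2$
components, and $g(1)=4\delta$, $g(-1)=0$. By Lemma \ref{QZ}, the left side of
\eqref{eq:two} is
$$3-\sigma_--\tfrac32\delta+6\delta\nu.$$

\emph{The right side.} With $e_\pm=(1\pm T_0)/2$ we have
$$g(Z(T))=e_+\,g(e^{\Psi/2})+e_-\,g(-e^{\Psi/2}).$$
The series $g(-e^{\Psi/2})$ is divisible by $\Psi^2$. By the IHX relation,
$e_-\Psi$ is a multiple of the diagram $I$, so $e_-\Psi^2$ is a multiple of
$tI$. As $\chi(t)=0$, the second term does not contribute to $\tr$.

Write $g(e^{x/2})=\pi(x)f(x)$, where $\pi(x)=\prod_i(x+2a_i)$ and $f$ is a
power series in $x$ and the $a_i$. On the image of $\Phi(e_+)$, the operator
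$T=\Phi(e^{\Psi/2})$ is semisimple with eigenvalues $1$ and $z_i=e^{-a_i}$.
Hence $\Phi(e_+\pi(\Psi))=\pi(0)U$. Since $f(\Psi)-f(0)\in\A^+$, (Z2) gives
\begin{align*}
\tr g(Z(T))&=f(0)\tr(e_+\pi(\Psi))+\pi(0)\tr\big(U_0(f(\Psi)-f(0))\big)\\
&=f(0)\tr(e_+\pi(\Psi))-\pi(0)f'(0).
\end{align*}
Now $\pi(0)f(0)=4\delta$ and
$\pi(0)f'(0)+\pi'(0)f(0)=\frac12g'(1)=6-2\sigma_-$. So the right side of
\eqref{eq:two} is
$$4\delta\kappa-6+2\sigma_-,\qquad\text{where}\quad
\kappa=\frac{\tr(e_+\pi(\Psi))+\pi'(0)}{\pi(0)}.$$
The quantity $\tr(e_+\Psi^k)$ is homogeneous of degree $k-1$ in the $a_i$, so
$\kappa$ is homogeneous of degree $-1$.

Equating the two sides, we obtain
$$\nu=\frac{\sigma_++\sigma_--6}{4\delta}+\frac23\kappa
=-\frac14\sum_i\coth\frac{a_i}2+\frac23\kappa.$$
Since $\nu$ is a power series, $\frac23\kappa$ must cancel the term of degree
$-1$ of the sum, which is $-\frac12\sum_ia_i^{-1}$.
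\end{proof}

The sum of hyperbolic cotangents is, up to a factor, the derivative at $t=0$ of
the logarithm of Westbury's universal formula for the adjoint quantum dimension
\cite{We}.

\subsection{Examples of computation}

By \eqref{eq:r2},
$$T^{-1}r(T^2)=T+(2-\sigma_-)(1-T^{-2})-(1-2\delta)(T^{-1}-U).$$
The table \eqref{table} gives
$\tau(T^{-1}r(T^2))=-2+\delta(\sigma_+\sigma_--2)$, which determines $P$ of the
figure-eight knot $D_{2,2}$. The first elements of the basis of Theorem
\ref{links} are:
$$\begin{array}{lll}
D_{1,1}&\text{Hopf link}&1\\
D_{1,2}&\text{trefoil}&\sigma_-+2\\
D_{1,3}&(2,4)\text{ torus link}&\sigma_-^2+2\sigma_--\sigma_++4\\
D_{2,2}&\text{figure-eight knot}&\sigma_+\sigma_--2\\
D_{3,2}&\text{the knot }5_2&\sigma_+^2\sigma_--\sigma_-^2+\sigma_--\sigma_++4
\end{array}$$
The first two lines agree with \cite[Section 5.3]{PM}.

The polynomial $P$ is additive under split union. So Theorem \ref{links} shows
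that every element of $\ZZ[\sigma_+,\sigma_-]$ is a difference $P(L)-P(L')$. We
have not been able to decide whether every element is the value on a single
link, and we have not determined the subgroup generated by knots alone.

\end{document}
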